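\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}
\DeclareMathOperator{\Norm}{N}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Squares in progression over quartic and quintic fields]{Squares in arithmetic progression over quartic and quintic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The longest arithmetic progressions of squares in number fields of degrees
one, two and three have three, five and four terms, by theorems of Euler, of
Xarles, and of Bremner and Siksek. We settle the next two degrees: the maximum
is six for quartic fields and five for quintic fields. Moreover, a number field
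of degree at most five that contains six squares in arithmetic progression
must be biquadratic.
\end{abstract}

\maketitle

\section{Introduction}
The squares $1$, $25$, $49$ form an arithmetic progression, and by a theorem of
Euler no progression of rational squares is longer. (All our progressions have
non-zero common difference.) Number fields allow more terms. For instance,
\[ 1,\; 25,\; 49,\; 73,\; 97,\; 121 \]
are squares in $\Q(\sqrt{73},\sqrt{97})$. Let $M(d)$ be the greatest length of
an arithmetic progression of squares in a number field of degree $d$.
Xarles~\cite{Xar} proved that $M(d)$ is finite and that $M(2)=5$, and Bremner
and Siksek~\cite{BS} proved that $M(3)=4$. In degree four,
Gonz\'alez-Jim\'enez and Tho~\cite{GJT} have recently excluded six squares over
the quadratic extensions of $\Q(\sqrt D)$, for those $D$ that satisfy certain
conditions on ranks of elliptic curves and class numbers; see also~\cite{GJ}.
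To our knowledge, $M(d)$ has not been determined for any $d\ge 4$. We prove the
following.

\begin{theorem}\label{thm:quintic}
No quintic number field contains six squares in arithmetic progression.
Infinitely many contain five. Thus $M(5)=5$.
\end{theorem}

\begin{theorem}\label{thm:quartic}
No quartic number field contains seven squares in arithmetic progression.
Infinitely many contain six, and all of those are biquadratic. Thus $M(4)=6$.
\end{theorem}

Six squares are parametrized by a curve of genus $17$. As in~\cite{Xar}, we take
traces of points to its elliptic quotients of rank $0$, and as in~\cite{BS}, we
look for the sum of the conjugates of a point inside a linear system. The new
step is Theorem~\ref{thm:iota}. It says that on a certain quotient of genus $5$,
whose Jacobian has positive rank, this sum $D$ is linearly equivalent to its
image under an involution $\iota$ with eight fixed points. (Passing from $D$ to
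$D-\iota D$ is a familiar device for Atkin--Lehner involutions of modular
curves.) The quintic points are thereby confined to a single pencil, which we
eliminate $3$-adically.

\section{Some Curves and Divisors}

Let $I$ be a finite set of at least four integers. Let $\calS_I$ be the smooth
projective curve, with coordinates $x_i$ ($i\in I$), defined by the condition
that $x_i^2$ is an affine function of $i$. Its \emph{trivial} points are
$(\pm1:\dots:\pm1)$. At any other point we can write
\begin{equation}\label{eqn:u}
x_i^2=r(u-i)\qquad (i\in I),\qquad r\ne0.
\end{equation}
This defines a function $u$ on $\calS_I$, with simple poles at the trivial
points. The field of definition of a non-trivial point is generated over $\Q(u)$
by the square roots of the ratios of the non-zero $u-i$. An affine change of the
set $I$ leaves the curve unaltered and makes the same change in $u$.

Call $I$ \emph{special of type $(m,n)$} if it is an affine image of
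$\{0,m,n,m+n\}$, where $(m,n)$ is one of
\[ (1,2),\quad (1,3),\quad (1,4),\quad (2,3),\quad (1,5). \]
Any four terms $i<j<k<l$ of a seven-term progression with $i+l=j+k$ form a
special set. We use the following fact from \cite[Section 3]{GJX}:
\emph{if $I$ is special, then $\calS_I(\Q)$ consists of the eight trivial
points.} (These are elliptic curves of rank $0$ and conductors $24$, $48$, $15$,
$120$, $240$.)

For special $I$, the quotient of $\calS_I$ by the even sign changes is
\[ \calH_I:\; y^2=\prod_{i\in I}(u-i),\qquad y=r^{-2}\prod_{i\in I}x_i. \]
These sign changes have no fixed points, so they are the translations by
$2$-torsion, and $\calH_I\cong\calS_I$. Translate $u$ so that
$I=\{\pm a,\pm b\}$ with $0<a<b$. The eight rational points of $\calH_I$ are then
\begin{equation}\label{eqn:HQ}
\infty_+,\quad \infty_-,\quad (\pm a,0),\quad (\pm b,0),\quad (0,\pm ab),
\end{equation}
and $\calS_I(\Q)$ maps to the first two. The function $y/(u^2-a^2)$ has degree
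$2$, and its fibres over $1$, $-1$, $\infty$ give
\begin{equation}\label{eqn:fibres}
2\infty_+\sim 2\infty_-\sim (a,0)+(-a,0).
\end{equation}
Identities of the following kind go back to Mordell, and are also used
in~\cite{GJT}.

\begin{lemma}\label{lem:identity}
Let $I=\{\pm a,\pm b\}$ be special. Let $P$ be a point of degree $d$ on $\calS_I$
whose field of definition is $\Q(u)$, and let $f(T)$ be the minimal polynomial of
$u$. If $d=5$, then $f$ is a constant multiple of
\begin{equation}\label{eqn:first}
A^2-B^2(T^2-a^2)(T^2-b^2)
\end{equation}
for some $A,B\in\Q[T]$ with $\deg A\le3$ and $\deg B\le 1$. If $d=4$, then $f$
is a constant multiple either of \eqref{eqn:first} with $\deg A\le 2$ and $B$
constant, or of
\begin{equation}\label{eqn:second}
A^2(T^2-a^2)-B^2(T^2-b^2),\qquad \deg A,\ \deg B\le1.
\end{equation}
\end{lemma}
\begin{proof}
The sum of the conjugates of $P$ is linearly equivalent to a sum of $d$ rational
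points. So its image $\Delta$ on $\calH_I$ is equivalent to a sum of $d$ points
at infinity. Put $H=\infty_++\infty_-$ and use \eqref{eqn:fibres}. If $d=5$, then
$\Delta\sim 3H-\infty_\pm$. If $d=4$, then $\Delta\sim2H$ or
$\Delta\sim H+(a,0)+(-a,0)$. The equivalence is given by a function $A(u)+B(u)y$
in the first two cases, and $A(u)+B(u)y/(u^2-a^2)$ in the third, with degrees as
stated. Now take the norm to $\Q(u)$.
\end{proof}

We recall the usual descent map. Suppose $g$ is a function on a curve over $\Q$
that has even order at every point. For a rational divisor $Z=\sum n_P P$ of
degree $0$, written as a sum of closed points, put
\[ g[Z]=\prod_P \Norm_{\Q(P)/\Q}(g_P)^{n_P}\in\Q^*/\Q^{*2}, \]
where $g_P$ is the leading coefficient of $g$ in any local parameter at $P$. By
Weil reciprocity, $g[Z]$ depends only on the class of $Z$. Also
$(g\circ\pi)[Z]=g[\pi_*Z]$ for a non-constant morphism $\pi$.

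\begin{lemma}\label{lem:quadratic}
Let $I=\{i<j<k<l\}$ be special, of type other than $(1,5)$. Let $u$ be a quadratic
irrational with conjugate $\bar u$ and minimal polynomial $f$, and suppose that
$(u,y)\in\calH_I$ for some $y\in\Q(u)$. Suppose also that the entries of
$\mathbf f=(f(i),f(j),f(k),f(l))$ split into two pairs, each with square product.
Then one of the following holds, where $\equiv$ means equality up to squares and
a common factor:
\begin{enumerate}
\item[(i)] $u+\bar u=i+l$ and $\mathbf f\equiv(1,1,1,1)$;
\item[(ii)] $I$ has type $(1,3)$ and $\mathbf f\equiv(3,1,3,1)$;
\item[(iii)] $I$ has type $(1,4)$ and $\mathbf f\equiv(5,1,1,5)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum $\Delta$ of $(u,y)$ and its conjugate is equivalent to $\infty_++R$, with
$R$ in the list \eqref{eqn:HQ}. We have $R\ne\infty_-$, since otherwise $\Delta$
is a fibre of $u$. The descent maps of the functions $(u-i)/(u-j)$, and so on,
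express $\mathbf f$ in terms of $R$. If $R=\infty_+$, then
$\mathbf f\equiv(1,1,1,1)$. In this case, in the coordinates of \eqref{eqn:HQ},
$\Delta$ is a fibre of $y/(u^2-a^2)$. Hence $(u^2-b^2)/(u^2-a^2)$ is rational, and
(i) follows. The other six points $R$ give the three vectors
\begin{gather*}
(n+m,\;n-m,\;m-n,\;-m-n),\qquad (m,\;mn(n-m),\;m-n,\;-n),\\
(mn(m+n),\;m,\;n,\;m+n).
\end{gather*}
In the first two, the positive entries would have to be paired, but neither
$n^2-m^2$ nor $n(n-m)$ is a square. For the types $(1,2)$, $(1,3)$, $(1,4)$,
$(2,3)$, the third is $(6,1,2,3)$, $(3,1,3,1)$, $(5,1,1,5)$, $(30,2,3,5)$ up to
squares.
\end{proof}

From now on $\calS=\calS_I$ with $I=\{\pm1,\pm3,\pm5\}$; this is the curve of six
squares in arithmetic progression. The subsets $I_{ab}=\{\pm a,\pm b\}$ are
special: $I_{13}$, $I_{15}$, $I_{35}$ have types $(1,2)$, $(2,3)$, $(1,4)$.
Consider the canonical curve of genus $5$
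\[
\calX:\; p_1^2=p_0^2-w^2,\qquad p_3^2=p_0^2-9w^2,\qquad p_5^2=p_0^2-25w^2
\]
in $\mathbb P^4$. We work in the chart $w=1$, and map $\calS$ to $\calX$ by
\[ p_0=u,\qquad p_a=x_ax_{-a}/r\quad(a=1,3,5). \]
The curve $\calX$ has eight points at infinity, at which $p_a/p_0=\pm1$. A trivial
point $(\epsilon_i)$ maps to the one with $p_a/p_0=\epsilon_a\epsilon_{-a}$. These
eight points are the fixed points of the involution
\[ \iota:(p_0,p_1,p_3,p_5)\mapsto(-p_0,-p_1,-p_3,-p_5). \]
For $a=0,1,3,5$, let $\sigma_a$ change the sign of $p_a$ alone, and let
$\calE_a=\calX/\sigma_a$ be the curve of genus $1$ obtained by omitting $p_a$.

\begin{lemma}\label{lem:E0}
The only rational points of $\calE_0$ are its four points at infinity.
\end{lemma}
\begin{proof}
The curve is a $2$-covering of $y^2=(s-1)(s-9)(s-25)$, where $s=p_0^2$, and it has
a rational point. So it is isomorphic to $y^2=x(x^2-2x-8)$. We descend by the
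$2$-isogeny with $y^2=x(x^2+4x+36)$. The two descent images lie in
$\{\pm1,\pm2\}$ and $\{1,2,3,6\}$. Both are proper subgroups, since
$z^2=-t^4-2t^2+8$ has no solution in $\Q_3$, and $z^2=2t^4+4t^2+18$ has none in
$\Q_2$. Hence the rank is $0$. Finally, there are just four points over $\F_7$.
\end{proof}

\begin{theorem}\label{thm:iota}
Let $D$ be the image on $\calX$ of a rational divisor on $\calS$, of any degree.
Then $D\sim\iota D$.
\end{theorem}
\begin{proof}
The differentials $\ell\,du/(p_1p_3p_5)$, with $\ell=1,p_0,p_1,p_3,p_5$, form a
basis of the regular differentials on $\calX$. The involutions
$\iota,\sigma_0,\sigma_1,\sigma_3,\sigma_5$ each fix the corresponding member of
the basis and negate the other four. Therefore
\begin{equation}\label{eqn:endo}
1-\iota=(1+\sigma_0)+(1+\sigma_1)+(1+\sigma_3)+(1+\sigma_5)
\end{equation}
on the Jacobian of $\calX$.

Let $O$ denote the point $(1:\dots:1)$ of $\calS$, and also its image on any
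quotient. Subtract a multiple of $O$ from the given divisor to obtain a divisor
$Z$ of degree $0$ on $\calS$. Its image on $\calE_a$ is equivalent to $R_a-O$ for
a unique $R_a\in\calE_a(\Q)$. We shall show that the four points $R_a$ are the
images of a single point $R$ at infinity on $\calX$. Then \eqref{eqn:endo} gives
$(1-\iota)D\sim(1-\iota)(R-O)=0$, as required.

If $\{a,b,c\}=\{1,3,5\}$, then $\calS\to\calE_c$ factors through $\calS_{I_{ab}}$,
so $R_c$ is the image of a trivial point. Together with Lemma~\ref{lem:E0}, this
shows that all four points are at infinity. They are described by signs:
\begin{align*}
R_5&:\ (p_0:p_1:p_3)=(1:\alpha_1:\alpha_3), &
R_3&:\ (p_0:p_1:p_5)=(1:\beta_1:\beta_5),\\
R_1&:\ (p_0:p_3:p_5)=(1:\gamma_3:\gamma_5), &
R_0&:\ (p_1:p_3:p_5)=(\delta_1:\delta_3:\delta_5).
\end{align*}
We may take $\delta_3=\gamma_3$. We must show that signs with the same subscript
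agree.

For $a<b$ in $\{0,1,3,5\}$ we have $(p_a+p_b)(p_a-p_b)=b^2-a^2$, so $p_a+p_b$ has no
affine zero. At a point at infinity where $p_a/u=\eta_a$, its leading term is
$2\eta_au$ if $\eta_a=\eta_b$, and $(b^2-a^2)/(2\eta_au)$ otherwise. So any
quotient of two such functions has even order everywhere. For $0<a<b$, put
$g_{ab}=(p_a+p_b)/(p_0+p_a)$, and for $b=3,5$ put $h_b=(p_1+p_b)/(p_3+p_5)$.
Let $\langle\alpha,\beta\rangle$ be $0$ if $\alpha=\beta$, and $1$ otherwise.
Computing on $\calE_5$, $\calE_3$, $\calE_1$ and $\calE_0$, we find
\begin{gather*}
g_{13}[Z]=\alpha_1\,2^{\langle\alpha_1,\alpha_3\rangle},\qquad
g_{15}[Z]=\beta_1\,6^{\langle\beta_1,\beta_5\rangle},\qquad
g_{35}[Z]=\gamma_3,\\
h_3[Z]=\delta_1\delta_3\,2^{\langle\delta_1,\delta_3\rangle},\qquad
h_5[Z]=\delta_1\delta_3\,6^{\langle\delta_1,\delta_5\rangle}.
\end{gather*}
On $\calS$ we have $2r(p_0+p_a)=(x_a+x_{-a})^2$, so $h_b$ and $g_{1b}/g_{35}$
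differ there by a square factor. Comparing their values at $Z$ gives
\[ \alpha_1=\beta_1=\delta_1,\qquad \alpha_3=\gamma_3=\delta_3,\qquad \beta_5=\delta_5. \]

It remains to prove that $\gamma_5=\beta_5$. For an ordering $(i,j,k,l)$ of a special
subset of $\{\pm1,\pm3,\pm5\}$, regarded as a cycle, consider the function
\[ \frac{(x_i+x_j)(x_k+x_l)}{(x_j+x_k)(x_l+x_i)} \]
on $\calS_{\{i,j,k,l\}}$. Its zeros and poles are trivial points. Near a trivial
point we may take $x_i=\epsilon_i\sqrt{1-i/u}$. Then $x_i+x_j$ has leading term
$\pm2$ if $\epsilon_i=\epsilon_j$, and $\pm(i-j)/(2u)$ otherwise. The sign changes an
even number of times round the cycle, so the function has even order. Its
leading coefficient has odd $5$-adic valuation exactly when $5$ and $-5$ are
neighbours in the cycle and $\epsilon_5\ne\epsilon_{-5}$. Now take the cycles
\[ (-5,5,3,-3),\quad (-5,5,-1,1),\quad (-5,-3,3,1),\quad (3,5,-1,1). \]
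On each of the four curves, the image of $Z$ is equivalent to a trivial point
minus $O$. So the values of the four functions at $Z$ have $5$-adic valuations
congruent modulo $2$ to $\langle\gamma_5,1\rangle$, $\langle\beta_5,1\rangle$, $0$, $0$.
Every pair of neighbours occurs in exactly two of the cycles, so the product of
the functions is a square on $\calS$. Hence $\gamma_5=\beta_5$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $P$ be a point of degree $d$ on $\calS$ whose field of definition is $K=\Q(u)$.
\begin{enumerate}
\item[(i)] If $d=4$, then $K$ has an automorphism that negates each of $u$, $p_1$,
$p_3$, $p_5$.
\item[(ii)] If $d=5$, then $u\pm p_1\pm p_3\pm p_5\in\Q^*$ for some choice of signs.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the sum of the $d$ conjugates of the image of $P$ on $\calX$. If
$D=\iota D$, we obtain an automorphism as in (i). It has order $2$, so $d=4$.
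Suppose therefore that $D\ne\iota D$, with $d=4$ or $5$. The two divisors are then
disjoint, and Theorem~\ref{thm:iota} gives a function $\phi\in\Q(\calX)$ of degree
$d$ with divisor $D-\iota D$. Scale it so that $\phi(O)=1$. Then
$\phi\circ\iota=1/\phi$. Hence $\psi=(\phi-1)/(\phi+1)$ has degree $d$, satisfies
$\psi\circ\iota=-\psi$, and takes the value $-1$ on $D$.

It follows that $\psi$ has odd order at each of the eight points at infinity.
Replacing $\psi$ by $1/\psi$ if necessary, we may assume that at least four of them
are poles. The affine poles are paired by $\iota$, so the number of poles at infinity
is congruent to $d$ modulo $2$. It is also at most $d$, and so equals $d$. Thus all
poles of $\psi$ are simple and at infinity. As $\calX$ is canonically embedded and
$\psi\circ\iota=-\psi$, the function $\psi$ is a rational linear form in
$p_0,p_1,p_3,p_5$. This form vanishes at exactly $8-d$ of the eight points
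$(\pm1:\pm1:\pm1:\pm1)$.

Suppose that two of these zeros differ by a single sign change. Then the form omits
the corresponding variable, and vanishes at two of the points $(\pm1:\pm1:\pm1)$.
These again differ by a single sign change, so the form is a multiple of some
$p_a\pm p_b$. At $P$, both $p_a+p_b$ and $p_a-p_b$ are then rational. Hence so is
$u^2$, a contradiction.

The product of the coordinates therefore has the same sign at all the zeros. The four
points with this sign give an orthogonal basis of $\Q^4$. So there are exactly three
zeros, $d=5$, and the form is a multiple of $p_0\pm p_1\pm p_3\pm p_5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:quintic}}

Let $K$ be a quintic field and $P\in\calS(K)$ a non-trivial point. By Euler's theorem,
its field of definition is $K$. Since $[K:\Q(u)]$ is a power of $2$, we have $K=\Q(u)$.
By Lemma~\ref{lem:pencil},
\[ u\pm p_1\pm p_3\pm p_5=\lambda\in\Q^*. \]
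Taking the product over all choices of signs, we see that $u$ is a root of
\begin{equation}\label{eqn:f}
f(T)=h(T)^2-64(T-\lambda)^2(T^2-1)(T^2-9)(T^2-25),
\end{equation}
where
\[ h(T)=-8T^4+8\lambda T^3+140T^2-(4\lambda^3+140\lambda)T+\lambda^4+70\lambda^2+189. \]
Expanding gives $f=f_5T^5+\dots+f_0$, with
\begin{align*}
f_5&=64\lambda^3,\qquad f_4=-80\lambda^4-1120\lambda^2,\qquad f_3=16\lambda^5-3024\lambda,\\
f_2&=16\lambda^6+1400\lambda^4+22624\lambda^2+67320,\\
f_1&=-8\lambda(\lambda^6+105\lambda^4+2639\lambda^2+10215),\\
f_0&=(\lambda^4+70\lambda^2+189)^2+14400\lambda^2.
\end{align*}
Thus $f$ is a constant multiple of the minimal polynomial of $u$. Let $v$ be the
$3$-adic valuation. We rule out each value of $v(\lambda)$, using that all the ratios
$(u-i)/(u-j)$ with $i,j\in\{\pm1,\pm3,\pm5\}$ are squares in $K$.

Suppose first that $v(\lambda)=0$ or $1$. Then, respectively,
\[ f\equiv\lambda(T^2+1)(T+\lambda)^3 \quad\text{or}\quad f/9\equiv-T^2(T^2+1)\pmod 3. \]
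By Hensel's lemma, $K$ embeds in the unramified quadratic extension of $\Q_3$ with
$u^2\equiv-1\pmod 3$. The residue of $(u-1)/(u-3)$ has norm $-1$ to $\F_3$, so it is not
a square in $\F_9$. This is a contradiction.

Suppose next that $v(\lambda)\ge2$. Then $v(f_2)=2$, $v(f_0)\ge6$, and $v(f_j)\ge4$ for
the other $j$. The Newton polygon shows that $f$ has a quadratic factor over $\Q_3$
whose roots have valuation at least $2$. So $K$ embeds in an extension of $\Q_3$ of
degree at most $2$, with $v(u)\ge2$. There $(u-3)/(u-1)$ and $(u+1)/(u-1)$ are $3$ and
$-1$ times squares. This is impossible, as $\Q_3(\sqrt3,\sqrt{-1})$ has degree $4$.

Suppose finally that $v(\lambda)<0$. We apply Lemma~\ref{lem:identity} to
$\{-5,-3,-1,1\}$, with the centred variable $V=T+2$. By \eqref{eqn:f}, $f$ takes
non-zero square values on this set. The constant in the lemma is therefore a square,
and we may write
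\[ f(V-2)=A(V)^2-B(V)^2(V^4-10V^2+9), \]
where $A=a_3V^3+a_2V^2+a_1V+a_0$, $B=a_3V+b_0$, and
\begin{equation}\label{eqn:signs}
A(V)=\pm h(V-2)\qquad\text{at } V=\pm1,\ \pm3.
\end{equation}
The coefficients of $V^5$ and $V^4$ give
\[ f_5=2a_3(a_2-b_0),\qquad f_4-10f_5=a_2^2+2a_1a_3+10a_3^2-b_0^2. \]
Eliminating $b_0$, we obtain
\begin{equation}\label{eqn:elim}
f_5^2-4a_2a_3f_5+4a_3^2(f_4-10f_5)=8a_3^3(a_1+5a_3).
\end{equation}
If $m_1=(A(1)-A(-1))/2$ and $m_3=(A(3)-A(-3))/6$, then
\begin{gather*}
a_3=\frac{m_3-m_1}{8},\qquad a_1+5a_3=\frac{m_3+m_1}{2},\\
a_2=\frac{A(3)+A(-3)-A(1)-A(-1)}{16}.
\end{gather*}

We claim that the signs in \eqref{eqn:signs} agree at $V=\pm3$, and also at $V=\pm1$.
To see this, temporarily divide $A$ and $h$ by $\lambda^4$, and $f$ by $\lambda^8$;
this preserves \eqref{eqn:elim}. Then $h\in1+3\Z_3[T]$, both $f_4$ and $f_5$ lie in
$3\Z_3$, and $a_2,m_1\in\Z_3$. If the signs at $\pm3$ differ, then $v(m_3)=-1$. If they
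agree but those at $\pm1$ differ, then $v(m_3)>0=v(m_1)$. In either case $a_3$ and
$a_1+5a_3$ have the same valuation $e\le0$. The right side of \eqref{eqn:elim} then has
valuation $4e$, while the left side has valuation greater than $2e$. This proves the
claim.

Up to the sign of $A$, two cases remain. The values needed are
\begin{align*}
h(\pm1)&=\lambda^4\mp4\lambda^3+70\lambda^2\mp132\lambda+321,\\
h(-3)&=\lambda^4+12\lambda^3+70\lambda^2+204\lambda+801,\\
h(-5)&=\lambda^4+20\lambda^3+70\lambda^2-300\lambda-1311.
\end{align*}
If all the signs in \eqref{eqn:signs} are positive, then
\[ a_3=8(\lambda+8),\qquad a_2=-12(4\lambda+11),\qquad a_1+5a_3=-4(\lambda^3+\lambda-4), \]
and \eqref{eqn:elim} reduces to
\[ \lambda^3+4\lambda^2+\lambda+8=0. \]
If they are positive at $\pm3$ and negative at $\pm1$, then
\begin{gather*}
a_3=-(\lambda^3+\lambda-4),\qquad a_1+5a_3=32(\lambda+8),\\
4a_2=\lambda^4+8\lambda^3+70\lambda^2-24\lambda+33,
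\end{gather*}
and \eqref{eqn:elim} reduces to
\begin{multline*}
3\lambda^8-12\lambda^7-62\lambda^6+256\lambda^5-273\lambda^4\\
+1308\lambda^3-1312\lambda^2+1280\lambda-2048=0.
\end{multline*}
Since $v(\lambda)\le-1$, the first term of each equation has smaller valuation than all
the others. So neither equation holds, and $P$ does not exist.

For the existence statement, consider the function
\[ \frac{x_0+x_1+x_2+x_3}{x_4-x_0} \]
on $\calS_{\{0,1,2,3,4\}}$, a curve of degree $8$ and genus $5$. The denominator
vanishes at eight trivial points, hence simply and nowhere else. The numerator vanishes
at exactly three of them, so the function has degree $5$. By Hilbert's irreducibility
theorem the curve has infinitely many quintic points. By Faltings' theorem they involve
infinitely many fields. \qed

\section{Proof of Theorem~\ref{thm:quartic}}

Let $K$ be a quartic field and $P\in\calS(K)$ a non-trivial point. As $M(2)=5$, its field
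of definition is $K$. We first show that
\begin{equation}\label{eqn:claim}
u^2\in\Q\quad\text{and}\quad K\text{ is biquadratic.}
\end{equation}
This is clear if $u\in\Q$, since $K$ is then generated by square roots of rational
numbers.

Suppose that $F=\Q(u)$ is quadratic. Let $f$ be the minimal polynomial of $u$, write
$K=F(\sqrt\theta)$, and put $\nu=\Norm_{F/\Q}(\theta)$. There is a map
$c:\{\pm1,\pm3,\pm5\}\to\Z/2\Z$ such that
\[ (u-i)(u-j)\in\theta^{c(i)+c(j)}F^{*2},\qquad\text{and so}\qquad
f(i)f(j)\in\nu^{c(i)+c(j)}\Q^{*2}. \]
Call a special subset \emph{even} if the sum of $c$ over it is $0$.
Lemma~\ref{lem:quadratic} applies to every even subset, and at least one of $I_{13}$,
$I_{15}$, $I_{35}$ is even.

If $u+\bar u\ne0$, the lemma shows that $I_{13}$ and $I_{15}$ are not even, and that
$I_{35}$ is in case (iii). Hence
\[ c(-5)=c(5)\ne c(3)=c(-3),\qquad c(1)\ne c(-1). \]
But then $\{-5,-3,-1,1\}$ and $\{-1,1,3,5\}$ are both even, so $u+\bar u$ is both $-4$
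and $4$. Thus $\bar u=-u$, and $f(i)=f(-i)$. If $\nu$ were not a square, we would have
$c(i)=c(-i)$. Case (i) for $I_{13}$ and $I_{15}$ would then make $c$ constant, and
$\{-5,-3,-1,1\}$ would give $u+\bar u=-4$. So $\nu$ is a square, and \eqref{eqn:claim}
holds.

Suppose now that $u$ has degree $4$; we shall reach a contradiction. By
Lemma~\ref{lem:pencil}, $s=u^2$ is quadratic and $p_a/u\in\Q(s)$. Let $g$ be the minimal
polynomial of $s$, scaled so that $g(1)=1$. Taking norms in $(s-a^2)/s=(p_a/u)^2$ shows
that $g(0)$, $g(9)$ and $g(25)$ are rational squares. Write $g(9)=\xi^2$ and
$g(25)=\zeta^2$. Interpolation gives
\begin{equation}\label{eqn:g0}
128\,g(0)=150-25\xi^2+3\zeta^2.
\end{equation}
In what follows, all signs are independent. We have $\zeta\ne\pm3\xi\pm2$. For otherwise
$1,\pm\xi,\pm\zeta$ would be the values of a linear polynomial at $1,9,25$, and $g$
would be its square.

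Apply Lemma~\ref{lem:identity} to $f(T)=g(T^2)$ and the set $\{-5,-3,-1,1\}$, with
$V=T+2$. In the case \eqref{eqn:first}, we may scale $A$ so that it takes the values
$\pm\zeta,\pm\xi,\pm1,\pm1$ on this set, and its third difference vanishes. In the case
\eqref{eqn:second}, we may write $8f=A^2(V^2-1)-B^2(V^2-9)$, where $A$ and $B$ are linear
in $V$ and
\[ A(3)=B(1)=1,\qquad A(-3)=\pm\zeta,\qquad B(-1)=\pm\xi; \]
we then put $V=5$. The two cases give, respectively,
\[ (L_1)\quad \zeta=\pm3\xi\pm4,\qquad\text{or}\qquad
(Q_1)\quad(\zeta\pm4)^2=27\xi^2\pm72\xi+54. \]
Do the same for $\{-5,-3,1,3\}$, with $V=T+1$. In the first case we use
$A(4)-2A(2)+2A(-2)-A(-4)=0$. In the second we put $V=0$ in
$12f=A^2(V^2-4)-B^2(V^2-16)$. This gives
\[ (L_2)\quad \zeta=\pm\xi\pm2,\qquad\text{or}\qquad
(Q_2)\quad(\zeta\pm\xi)^2=4(\xi\pm1)^2-12. \]

We solve these systems, changing the signs of $\xi$ and $\zeta$ as convenient. Under
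$(L_1)$ take $\zeta=3\xi+4$. Then $(L_2)$ gives $\xi=-1$, $-3$, $-\frac12$ or
$-\frac32$. The equation $(Q_2)$ gives $\xi=-1$ or $-3$, or a root of $(\xi+1)^2+1$ or
$3\xi^2+10\xi+6$, and these roots are irrational. Under $(Q_1)$ and $(L_2)$ take
$\zeta=\xi+2$. Then $\xi$ is a root of one of
\begin{gather*}
(\xi+1)(13\xi+25),\qquad (\xi-3)(13\xi-3),\\
13\xi^2-34\xi+25,\qquad 13\xi^2+30\xi+9,
\end{gather*}
and the last two are irreducible. Under $(Q_1)$ and $(Q_2)$ take
\[ (\zeta-4)^2=27\xi^2-72\xi+54,\qquad (\zeta+\sigma\xi)^2=4(\xi+\tau)^2-12, \]
with $\sigma,\tau=\pm1$. Subtraction gives
$(\sigma\xi+4)\zeta=-12\xi^2+(36+4\tau)\xi-23$. Eliminating $\zeta$, we find that $\xi$
is a root of the corresponding polynomial below.
\[
\begin{array}{c|l}
(\sigma,\tau)&\\ \hline
(1,1)&(\xi-1)^3(13\xi-73)\\
(1,-1)&(\xi-3)^2(117\xi^2-114\xi+73)\\
(-1,-1)&13\xi^4-64\xi^3+130\xi^2-136\xi+73\\
(-1,1)&117\xi^4-768\xi^3+1810\xi^2-1848\xi+657
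\end{array}
\]
The factor $117\xi^2-114\xi+73$ has no real root, and the last two polynomials have no
root modulo $3$ and $7$ respectively. Altogether there are seven possibilities for
$(|\xi|,|\zeta|)$. The pairs $(1,1)$ and $(3,5)$ give $\deg g<2$. For the others,
\eqref{eqn:g0} gives the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
(|\xi|,|\zeta|)&(\frac12,\frac52)&(\frac32,\frac12)&(\frac{25}{13},\frac1{13})&
(\frac3{13},\frac{29}{13})&(\frac{73}{13},\frac{239}{13})\\ \hline
g(0)&\frac{325}{256}&\frac{189}{256}&\frac{76}{169}&\frac{216}{169}&\frac{496}{169}
\end{array}
\]
None of these is a square. This contradiction completes the proof of \eqref{eqn:claim}.

Now suppose that $r(t-i)$ is a square in $K$ for $i=0,\dots,6$, where $r\ne0$. Applying
\eqref{eqn:claim} to the first six and the last six terms shows that $(2t-5)^2$ and
$(2t-7)^2$ are rational. Hence $t\in\Q$. The classes in $\Q^*/\Q^{*2}$ that become squares
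in $K$ form a group $G$ of order $4$, which contains the ratios of the non-zero terms.

If $2t$ is an integer between $0$ and $12$, we may assume by symmetry that $t\le3$. The
progression then has four terms proportional to $1,2,3,5$, or to $-1,1,2,3$, or to
$1,3,5,7$. Each of these contradicts $\#G=4$. For any other $t$, the list
\eqref{eqn:HQ} shows that $\prod_{i\in I}(t-i)$ is a non-square for every special
$I\subset\{0,\dots,6\}$. Let $e_i\in G$ be the class of $(t-i)(t-i-1)$, for $0\le i\le5$.
The sets $\{i,i+1,j,j+1\}$ and $\{i,i+2,j,j+2\}$ give
\begin{equation}\label{eqn:e}
e_i\ne e_j\quad(j\ge i+2),\qquad e_ie_{i+1}\ne e_je_{j+1}\quad(j\ge i+3).
\end{equation}
By the first condition, each element of $G$ occurs at most twice among the $e_i$, and
only in adjacent places. So there are at least two repeated pairs. By the second
condition there are exactly two, and they are consecutive. Up to reversal, the sequence
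$(e_i)$ is therefore
\[ (\alpha,\alpha,\beta,\beta,\gamma,\delta)\qquad\text{or}\qquad
(\gamma,\alpha,\alpha,\beta,\beta,\delta), \]
where $G=\{\alpha,\beta,\gamma,\delta\}$. As $\alpha\beta\gamma\delta=1$, we have
$e_1e_2=e_4e_5$ in the first case and $e_0e_1=e_4e_5$ in the second. Both contradict
\eqref{eqn:e}. So $K$ does not contain seven squares in arithmetic progression.

Finally, $\calS_{\{0,1,2,4\}}$ has infinitely many rational points
\cite[Section 4]{Xar}. Adjoining square roots of the terms in positions $3$ and $5$ gives
infinitely many non-trivial points of $\calS$ of degree dividing $4$. They are quartic
because $M(2)=5$, and by Faltings' theorem they involve infinitely many fields. \qed

\bigskip

\noindent\textbf{Remark.}
The nine integers $-4,\dots,4$ are squares in $\Q(\sqrt{-1},\sqrt2,\sqrt3)$. Our theorems
therefore show that the least degree of a field with seven squares in arithmetic
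progression is $6$, $7$ or $8$. We expect the answer to be $8$, but have not proved it.
Theorem~\ref{thm:iota} still applies in degrees $6$ and $7$. There, however, it leaves
families of divisors with two and three parameters in place of the pencil of
Lemma~\ref{lem:pencil}.

\begin{thebibliography}{9}

\bibitem{BS} A.\ Bremner and S.\ Siksek,
\emph{Squares in arithmetic progression over cubic fields},
Int.\ J.\ Number Theory \textbf{12} (2016), 1409--1414; arXiv:1505.06424.

\bibitem{GJ} E.\ Gonz\'alez-Jim\'enez,
\emph{Squares in arithmetic progression over quadratic extensions of number fields},
arXiv:2602.03251.

\bibitem{GJT} E.\ Gonz\'alez-Jim\'enez and Nguyen Xuan Tho,
\emph{Squares in arithmetic progression over certain non-primitive quartic number fields},
arXiv:2602.01380.

\bibitem{GJX} E.\ Gonz\'alez-Jim\'enez and X.\ Xarles,
\emph{On a conjecture of Rudin on squares in arithmetic progressions},
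LMS J.\ Comput.\ Math.\ \textbf{17} (2014), 58--76; arXiv:1301.5122.

\bibitem{Xar} X.\ Xarles,
\emph{Squares in arithmetic progression over number fields},
J.\ Number Theory \textbf{132} (2012), 379--389; arXiv:0909.1642.

\end{thebibliography}

\end{document}
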